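\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Nonexistence of the tail decay rate for a uniformly elliptic\\ reflecting random walk in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In two dimensions, the stationary marginal distributions of a reflecting random walk with light tailed jumps have decay rates in all directions. We prove that this theorem does not extend to high dimensions, even for skip free walks which can move up and down in every coordinate from every state. Our walk is positive recurrent, has finite stationary moments up to any prescribed order, and its first coordinate has a tail lying between two exponential functions. Nevertheless, the upper and lower decay rates of this tail differ by an arbitrarily large factor. The tail is determined by excursions of exponential length, during which the walk accumulates its own Gaussian fluctuations.
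\end{abstract}

\noindent{\bf AMS classification:} Primary 60K25, 60F10; Secondary 60J10, 60G50.

\noindent{\bf Keywords:} reflecting random walk, stationary distribution, tail decay rate, uniform ellipticity, large deviations.

\section{Introduction}

A reflecting random walk is a Markov chain on the orthant $\Z_+^d$ whose increment distribution depends only on which coordinates are zero. It is the basic model of a Markovian queueing network. Its stationary distribution can rarely be computed, so one asks for its tails. If $\boldsymbol L$ has the stationary distribution and $\boldsymbol c\ge\boldsymbol 0$ is a direction, the first quantity to find is the decay rate
\begin{equation}\label{rate}
-\lim_{x\to\infty}\frac1x\log P(\langle \boldsymbol c,\boldsymbol L\rangle\ge x).
\end{equation}

For $d=2$, this problem has been studied by Borovkov and Mogul'ski\u{\i} \cite{BM} and Miyazawa \cite{M09}. Kobayashi and Miyazawa \cite{KM} allow unbounded upward jumps. Under irreducibility, light tail and stability conditions, they show that \eqref{rate} exists in every direction, and that it is read off from the convergence domain of the moment generating function. They stress that the existence of the limit needs a proof, because a general distribution with a light tail may have no decay rate (see also \cite{N}). The extension to higher dimensions is discussed in the survey \cite{M11}.

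Two lines of work bear on general $d$.
\begin{itemize}
\item[(a)] Under a communication condition, the scaled sample paths satisfy a large deviation principle on bounded time intervals \cite{DE,I}. Puhalskii \cite{P20} passes from such a principle to the stationary distribution, given exponential tightness and some structure of the rate function, and he treats generalized Jackson networks in \cite{P25}. For certain infinite dimensional mean field models, the stationary distributions have a rate function which is not the quasipotential \cite{YS}.
\item[(b)] Gamarnik \cite{G} proves that stationary decay rates cannot be computed in general, and remarks that their existence had not been established. His walks simulate counter machines exactly, so most of their transition probabilities are zero. The limits do exist in his examples.
\end{itemize}
These results suggest that any pathology is due to degenerate transitions, and that a stable walk with noise in every coordinate has decay rates, however hard they are to compute.

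The aim of this paper is to show that this is false. We construct a positive recurrent, skip free and uniformly elliptic walk for which \eqref{rate} does not exist in the first coordinate direction, although the tail in that direction is exponentially small.

Ellipticity is the main difficulty. If the decay rate fails to exist, some levels $n$ must be much easier to reach than others of comparable size. An elliptic walk can reach any state of size $\epsilon n$ with probability at least $e^{-C\epsilon n}$, and its fluid dynamics are scale invariant. A fluid mechanism which works at one scale can therefore be started at any other scale at a negligible cost. For the same reason, a small counter cannot keep a record of the scale.

Our walk measures the scale through its noise. It descends along a spiral from an exponentially large height, and at each turn it adds up the positive parts of some Gaussian fluctuations. The number of turns is stored as the ratio of two large coordinates, where the noise cannot alter it cheaply. Programming by piecewise constant drifts is an old idea \cite{AMP,G,Mal}, and Bramson \cite{B} has shown that fluctuations can overturn the prediction of a fluid model about stability. We have not seen the present mechanism used for tail asymptotics.

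There are five sections. Section~\ref{s:main} states the results, and Section~\ref{s:walk} constructs the walk. Section~\ref{s:proof} contains the proofs, and Section~\ref{s:end} discusses their scope. Martingale estimates and positive recurrence are verified in the appendices.

\section{Reflecting random walk and main results}\label{s:main}

For $F\subset\{1,\dots,d\}$, let $p_F$ be a probability distribution on $\Z^d$. The reflecting random walk moves from $\boldsymbol x\in\Z_+^d$ to $\boldsymbol x+\Delta\in\Z_+^d$ with probability $p_F(\Delta)$, where $F=\{i;x_i>0\}$. Let $\mathbf e_i$ be the unit vectors. We consider the following conditions.
\begin{itemize}
\item[(i)] The walk is skip free: each $p_F$ is supported by $\{-1,0,1\}^d$.
\item[(ii)] The walk is uniformly elliptic: for every $F$, we have $p_F(\boldsymbol 0)>0$, $p_F(\mathbf e_i)>0$ for all $i$, and $p_F(-\mathbf e_i)>0$ for all $i\in F$.
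\item[(iii)] The walk is positive recurrent.
\end{itemize}
By (ii), the walk and its interior random walk are irreducible and aperiodic. Let $\boldsymbol L$ have the stationary distribution $\pi$, and put
\[
\underline\alpha=\liminf_{n\to\infty}-\frac1n\log P(L_1\ge n),\qquad
\overline\alpha=\limsup_{n\to\infty}-\frac1n\log P(L_1\ge n).
\]

\begin{theorem}\label{main}
Let $a\ge1$ be an integer and let $\kappa>1$. For every sufficiently large $d$, there is a reflecting random walk on $\Z_+^d$ satisfying (i)--(iii) such that $E\|\boldsymbol L\|^a<\infty$ and
\[
0<\underline\alpha,\qquad \kappa\,\underline\alpha<\overline\alpha<\infty .
\]
\end{theorem}

Thus the irregular tails described in \cite{KM,N} do occur for regular reflecting random walks.

\begin{corollary}
For this walk, the convergence parameter $\sup\{\theta;Ee^{\theta L_1}<\infty\}$ is positive and finite, but it is not a decay rate of $L_1$. The laws of $\boldsymbol L/n$ satisfy no large deviation principle with speed $n$.
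\end{corollary}

\begin{proof}
The convergence parameter equals $\underline\alpha$ by the Cauchy--Hadamard formula. If a large deviation principle held with rate function $I$, we would have $\overline\alpha\le\inf_{x_1\ge1+\epsilon}I(\boldsymbol x)\le(1+\epsilon)\underline\alpha$ for every $\epsilon>0$.
\end{proof}

\section{Construction of the walk}\label{s:walk}

We construct a continuous time chain with bounded rates. Uniformization turns it into a reflecting random walk with the same stationary distribution. One dimension suffices, since independent stable $M/M/1$ queues can be added.

\subsection{Signed registers}

The coordinates are grouped in pairs $(\xi^{(+)},\xi^{(-)})$. We call $\xi=\xi^{(+)}-\xi^{(-)}$ a \emph{register}. The notation $\xi^+$ and $\xi^-$ is kept for its positive and negative parts. Let
\[
m=\sum_\xi\min(\xi^{(+)},\xi^{(-)}),\qquad \chi=1(m=0).
\]
Each register will be given a \emph{velocity} $v_\xi$, which is a function of the signs of all registers. The transitions are as follows.
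\begin{itemize}
\item $\xi^{(\pm)}$ increases by one at rate $1+\chi v_\xi^{\pm}-\frac12 1(\xi^{(\mp)}>0)$.
\item $\xi^{(\pm)}$ decreases by one at rate $\frac12 1(\xi^{(\pm)}>0)$.
\item If both coordinates of a pair are positive, they decrease together by one at rate $R$.
\end{itemize}
The set of positive coordinates determines $\chi$, and it determines all signs when $\chi=1$. Hence the uniformized chain is a reflecting random walk satisfying (i) and (ii).

The register $\xi$ jumps by $\pm1$ at rate $1+\chi v_\xi^\pm$. With the \emph{active time} $A(t)=\int_0^t\chi\,dt'$, we have
\begin{equation}\label{semi}
\xi(t)=\xi(0)+\int_0^t v_\xi\,dA+M_\xi(t),
\end{equation}
where $M_\xi$ is a martingale. By marking the jumps, we can also write $\xi(t)-\xi(0)$ as the sum of a simple random walk $Z_\xi(t)$ and additional jumps which have the sign of $v_\xi$. The walks $Z_\xi$ jump at rate one in each direction, and they are independent. We take $R=40\rho$, where $\rho$ is an upper bound for the total jump rate of the registers.

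\subsection{The velocities}

Let $N=50a$ and $\Gamma=50N^2$. Let $b$ and $D$ be large integers, and put
\[
B=b^2,\qquad \lambda=B^{-3},\qquad \beta=B^{-2}.
\]
The \emph{timer registers} are $f,\ell_1,\dots,\ell_N$. The \emph{data registers} are
\[
p,\ q,\ w_1,\ w_2,\ s_1,\ s_2,\ y,\ u,\ z_1,\dots,z_D,\ g .
\]
The first coordinate of the walk is $L_1=g^{(+)}$. Put $r_\xi=D$ for $\xi=s_1$ and $r_\xi=1$ otherwise, and let $\sgn0=0$.

Let $\Lambda=\sum_i\ell_i^-$. The timer registers select one of three \emph{modes}.
\[
\begin{array}{l|l|l|l}
\text{mode}&\text{condition}&v_f&v_{\ell_i}\\ \hline
\text{loading}&f>0,\ \Lambda=0&1&0\\
\text{running}&f>0,\ \Lambda>0&-1/100&-1\\
\text{clearing}&f\le0&1\text{ if }\Lambda=0,\ -1\text{ if }\Lambda>0&4N\text{ if }\ell_i<0,\ -1\text{ if }\ell_i\ge0
\end{array}
\]
In the clearing mode, every data register has velocity $-\Gamma r_\xi\sgn\xi$. The same holds in the loading mode, except that $v_p=1$ and $v_{w_1}=1/100$.

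The running mode has four \emph{phases}, numbered $1$ to $4$ and defined respectively by
\[
\{p>0,q\ge0\},\quad\{p\le0,q>0\},\quad\{p<0,q\le0\},\quad\{p\ge0,q<0\}.
\]
Put $\omega_i=\frac12\sgn w_i$, $\sigma_1=\frac12\sgn s_1$, $\sigma_2=\sgn s_2$ and $\zeta=\#\{i;z_i>0\}$. Let $\mu=\lambda$ if $y\ge0$, and $\mu=\beta$ if $y<0$. The velocities are
\[
\begin{array}{c|cccc}
&\text{phase 1}&\text{phase 2}&\text{phase 3}&\text{phase 4}\\ \hline
p&-1&-1-\omega_2&1&\lambda\\
q&1&-1&-1&1\\
w_1&-\omega_1&\mu\omega_2&0&0\\
w_2&\omega_1&-\omega_2&0&0\\
s_1&-\sigma_1&\sqrt\lambda\,(\sigma_2+\zeta)&0&0\\
s_2&\sigma_1&-\sigma_2&0&0\\
y&\omega_1-\sigma_1&1&-4\sgn y&-4\sgn y\\
u&\omega_1-1/10&0&-4\sgn u&-4\sgn u\\
z_i&0&-1&-4\sgn z_i&-4\sgn z_i
\end{array}
\]
They are zero if $p=q=0$. Finally, a state is \emph{emitting} if it is in phase 2 of the running mode and $u>0$. We put $v_g=\frac12$ in emitting states, and $v_g=-\Gamma\sgn g$ in all other states.

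\subsection{How the walk works}

This subsection is only a guide to the proof. A loading period has a polynomial tail, because it ends when one of $N$ driftless walks becomes negative. Afterwards, $(p,q)$ spirals inwards. Let $U,W,S$ be the values of $p,w_1,s_1$ at the start of a turn. While $S$ is much smaller than $W$, one turn acts approximately as
\[
(U,W,S)\longmapsto\bigl(\lambda(U+W),\ \lambda W,\ \sqrt\lambda\,(S+cD\sqrt U)\bigr).
\]
The last term is the sum of the positive parts of the fluctuations of the $z_i$. After $K$ turns, $U/W\approx K$ and $S\approx DK\sqrt U$. Hence $S$ overtakes $W$ when $U\approx D^2K^4$. The multiplier of $W$ then changes to $\beta$. After $J=\lceil\log_BK\rceil$ further turns, $W$ reaches $U$, and $g$ rises to about $D^2K^4B^{-3J}$.

For $K=B^k$, this level is about $n=D^2K$. The required loading period has length about $\lambda^{-K}$, so its probability is $\exp(-Cn\log B/D^2)$. To reach a sufficiently large multiple of this level, $J$ must increase by one, and then $K$ must increase by a power of $B$. The alternative is a large deviation of the noise. This costs at least a multiple of $n/D$ in the exponent, which is too much when $D$ is large.

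\section{Proof of the theorem}\label{s:proof}

The letters $c,C,c_i,C_0,C_1$ denote positive constants depending only on $a$. The constants $C_b$, and those implied by $O(\cdot)$, may also depend on $b$. The constants $C_*$ may depend on all parameters of the walk. We choose $b$ large, then $\delta>0$ small, then $D$ large, and finally $n$ large. The time spent in a set of states always means active time.

\subsection{Fluctuations and recurrence}

\begin{lemma}\label{l:good}
Let $T\ge h\ge D$, and suppose that $m(0)=0$. There is an event $G$, with $P(G^c)\le C_*T^2e^{-h}$, on which the chain makes at most $C_*T$ jumps by time $T$, and the following bounds hold for $0\le t'\le t\le T$. With $A=A(t)-A(t')$,
\begin{equation}\label{active}
m(t)\le h+1,\qquad A\ge0.9(t-t')-h .
\end{equation}
If $M$ is the martingale part of $\xi$, $\xi^+$ or $\xi^-$, then, for $0<\epsilon\le1$,
\begin{equation}\label{noise}
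|M(t)-M(t')|\le C\bigl(\sqrt{r_\xi hA}+r_\xi h\bigr)\le\epsilon A+Cr_\xi h/\epsilon .
\end{equation}
\end{lemma}

This lemma is proved in Appendix~\ref{a:mart}. On $G$, \eqref{semi} and \eqref{noise} give two rules, which we use repeatedly.
\begin{itemize}
\item \emph{Crossing.} Let $r_\xi=1$. If $v_\xi\le-\epsilon$ on $[t',t]$ and $\xi(t')\le0$, then $\xi\le Ch/\epsilon$ on $[t',t]$, and the time spent with $\xi>0$ is at most $Ch/\epsilon^2$.
\item \emph{Draining.} If $v_\xi=-v\sgn\xi$ on $[t',t]$ with a constant $v\ge\frac12$, then
\[
|\xi(t)|\le\bigl(|\xi(t')|-vA+C\sqrt{r_\xi hA}\bigr)^++Cr_\xi h .
\]
To see this, start from the last zero of $\xi$ if there is one.
\end{itemize}
Since $|v_\xi|\le Cr_\xi$, an exceptional set of active time $h'$ changes $\xi$ by at most $Cr_\xi h'$. Note also that the drift of $\xi^\pm$ is $\pm\chi v_\xi$ when $\xi^\pm>0$, and is nonnegative otherwise.

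\begin{lemma}\label{l:data}
Let $\Psi=f^++2\Lambda$. On $G$, if $\xi$ is a data register or one of the $\ell_i^+$, then
\[
|\xi(t)|\le Cr_\xi(\Psi(t)+h)+(|\xi(0)|-t/8)^+,\qquad t\le T .
\]
\end{lemma}

\begin{proof}
Let $t'$ be the last zero of $\xi$ before $t$, or $0$ if there is none. Let $A_{\rm l},A_{\rm r},A_{\rm c}$ be the times spent in the three modes during $[t',t]$, with sum $A$. The drift of $\Psi$ is at least $\chi$ in the loading and running modes, and at least $-8N^2\chi$ in the clearing mode. Hence, up to martingale increments,
\[
A_{\rm l}+A_{\rm r}\le\Psi(t)+8N^2A_{\rm c}.
\]
For a data register, the drift contributes to $|\xi|$ at most
\[
4r_\xi(A_{\rm l}+A_{\rm r})-\Gamma r_\xi A_{\rm c}
=5r_\xi(A_{\rm l}+A_{\rm r})-(\Gamma-1)r_\xi A_{\rm c}-r_\xi A
\le5r_\xi\Psi(t)-r_\xi A .
\]
For $\ell_i^+$, it contributes $-(A_{\rm r}+A_{\rm c})$. This is at most $(f^+(t)-A)/2$, because $A_{\rm l}\le f^+(t)+A_{\rm r}/100$, again up to a martingale increment. In both cases, we absorb the martingale increments by \eqref{noise} with a small $\epsilon$, and then use \eqref{active}.
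\end{proof}

We fix $C_1$ sufficiently large, and say that the timer is \emph{set} if $\Lambda>C_1h$. In the running mode $\Lambda$ has drift at least $\chi$, so it can fall by at most $Ch$. Thus, on $G$,
\begin{equation}\label{set}
\text{once the timer is set, $\Lambda$ stays positive as long as $f$ stays positive.}
\end{equation}

\begin{lemma}\label{l:rec}
The chain is positive recurrent. Its return time $\tau$ to the origin satisfies $E_0\tau^{a+1}<\infty$, and $E\|\boldsymbol L\|^a<\infty$.
\end{lemma}

The proof is in Appendix~\ref{a:rec}. By the cycle formula for $\pi$ and the finiteness of $E_0\tau^2$,
\begin{equation}\label{cycle}
P(L_1\ge n)\le C_*T\,P_0\Bigl(\sup_{t\le T}g^{(+)}(t)\ge n\Bigr)+C_*/T .
\end{equation}

\subsection{Loading and one turn of the spiral}

For the rest of this section, we put
\[
H=\delta n,\qquad h=H/D .
\]
A time $\theta$ is called a \emph{start} if, at that time,
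\begin{equation}\label{start}
-Ch\le p\le C(\theta+h),\qquad |w_1-p/100|\le C\bigl(\sqrt{h|p|}+h\bigr),
\end{equation}
and $|\xi|\le Cr_\xi h$ for all other data registers.

\begin{lemma}\label{l:load}
Let the chain begin at the origin, and let $G$ hold. If $f(t)>0$ and $q(t)\ge n/2$ for some $t\le T$, then there is a jump time $\theta\le t$ which is a start, such that the mode is running on $[\theta,t]$ apart from time $Ch$.
\end{lemma}

\begin{proof}
Let $t'$ be the supremum of the times before $t$ at which $f\le0$ and the timer is not set. Then $\Psi(t')\le Ch$, so all data registers are at most $Cr_\xi h$ in absolute value at $t'$, by Lemma~\ref{l:data}. Let $\theta$ be the first time from $t'$ on at which the timer is set.

On $[t',\theta\wedge t)$ we have $f>0$ and $\Lambda\le C_1h$. There the drift of $\Lambda$ is nonnegative, and it is at least $\chi$ in the running mode. So any subinterval of active length $A$ contains at most $C(\sqrt{hA}+h)$ running time. It follows from \eqref{noise} that all data registers other than $p$ and $w_1$ remain bounded by $Cr_\xi h$. In particular, $\theta\le t$. If $A_{\rm l}$ is the loading time in $[t',\theta]$, then $p(\theta)$ and $100w_1(\theta)$ both equal $A_{\rm l}$, up to an error $C(\sqrt{hA_{\rm l}}+h)$. Hence $\theta$ is a start.

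On $[\theta,t]$, the timer is set whenever $f\le0$. By \eqref{set}, $\Lambda>0$ on this whole interval, and so $v_f\le-1/100$. Since $f(t)>0$, the crossing rule shows that the time spent with $f\le0$ is at most $Ch$.
\end{proof}

For a jump time $\theta$, put $t_0=\theta$. From $t_j$, wait successively until $p\le0$, $q\le0$, $p\ge0$ and $q\ge0$. This defines four intervals $I_{j1},\dots,I_{j4}$, which make up \emph{turn $j$} and end at $t_{j+1}$. Write $M(I)$ for the increment of $M$ over $I$, and let
\begin{gather*}
U_j=p(t_j),\qquad W_j=w_1(t_j),\qquad S_j=s_1(t_j)+s_2(t_j),\qquad E_j=\sqrt{HU_j},\\
X_j=\sum_{i=1}^D\bigl(M_{z_i}(I_{j1})\bigr)^+,\qquad
Y_j=\sum_{k=1}^4\sum_{i=1}^2|M_{s_i}(I_{jk})| .
\end{gather*}
Turn $j$ is \emph{regular} if $U_j\ge n/8$ and, at time $t_j$, the registers $q,y,u,z_i$ are $O(h)$ while $w_2,s_2$ are $O(E_j)$. If $\theta$ is a start and $U_0\ge n/8$, then turn $0$ is regular. Note that $E_j/U_j\le\sqrt{8\delta}$ in a regular turn.

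In the next lemma, $C_b'$ is a sufficiently large constant depending on $a$ and $b$. We work on $G$, on a part of $[0,T]$ where the mode is running apart from time $Ch$. If this part ends during a turn, the assertions hold for the portion of the turn that it contains.

\begin{lemma}\label{l:turn}
If $|p|+|q|\le n/7$ at some time, then $|q|<n/2$ afterwards. A regular turn $j$ has the following properties.
\begin{itemize}
\item[(a)] The phase is $k$ on $I_{jk}$, apart from time $O(h)$. Each $I_{jk}$ has length at most $3U_j$, and $I_{j1}$ has length at least $U_j/2$.
\item[(b)] Suppose that $|W_j|\le U_j/20$. Then no emitting state with $q\ge n/2$ occurs in the turn, and
\[
U_{j+1}=\lambda(U_j+W_j)+O(E_j),\qquad W_{j+1}=\mu_jW_j+O(E_j)
\]
for some $\mu_j\in[\lambda,\beta]$. Turn $j+1$ is regular if $U_{j+1}\ge n/8$.
\item[(c)] Suppose, in addition, that $|S_j|+C_b'E_j\le W_j/2$. Then we may take $\mu_j=\lambda$, and
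\[
|S_{j+1}-\sqrt\lambda\,(S_j+Q_j)|\le Y_j+C_bH,\qquad \tfrac12X_j-C_bH\le Q_j\le2X_j+C_bH
\]
for some $Q_j\ge0$.
\item[(d)] If $C_b'E_j\le W_j\le U_j/100$ and $s_1(t_j)\ge10W_j$, then we may take $\mu_j=\beta$, and $s_1(t_{j+1})\ge10W_{j+1}$.
\item[(e)] If $W_j\ge U_j/2$, then $g$ reaches $U_j/3$ during the turn.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $|p|+|q|\ge\lambda n/16$. Near a half axis of the $(p,q)$ plane, only two phases occur. In both of them, the register which vanishes on that half axis has a velocity of the same sign and of size at least $\lambda$. By the crossing rule, the phases therefore follow in cyclic order, with exceptional time $O(h)$ at each change.

Up to a relative error $O(\sqrt\delta)$, the amplitude $|p|+|q|$ is conserved in phases 1 and 3, and is multiplied by at most $3/2$ in phase 2. It decreases in phase 4, by the factor $\lambda$ over a complete phase. So it cannot pass from $n/6$ to $n/2$ while staying at least $n/6$. This gives the first assertion.

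In a regular turn, $I_{j1}$ and $I_{j2}$ have active length $U_j+O(E_j)$. The other two intervals have active length at most $\frac32U_j+O(E_j)$. With \eqref{active}, this gives (a). Over the turn, every martingale increment is $O(E_j)$. The exceptional times change a register by $O(r_\xi h)$, and hence by $O(H)$.

(b) In phase 1, the combinations $w_1+w_2$ and $y+w_1-s_1$ have velocity $0$, and $u+w_1$ has velocity $-1/10$. The register $w_1$ is drained during $I_{j1}$. At the end of this interval,
\begin{equation}\label{one}
w_2=W_j+O(E_j),\quad u=W_j-U_j/10+O(E_j),\quad y=W_j-\Delta_j+O(E_j),
\end{equation}
where $\Delta_j$ is the decrease of $s_1$ over $I_{j1}$. Hence $u<0$ throughout $I_{j2}$. On $I_{j1}$ we have $p>0$, and on $I_{j3}\cup I_{j4}$ we have $q\le C_bh$. This proves the assertion about emitting states.

During $I_{j2}$, the register $w_2$ is drained and $p-w_2$ has velocity $-1$. So $p=-(U_j+W_j)+O(E_j)$ at its end, and the formula for $U_{j+1}$ follows. Since $v_y=1$ in phase 2, the value of $\mu$ changes at most once, apart from time $O(h)$. Thus one portion of $w_2$ is transferred to $w_1$ with factor $\beta$, and the rest with factor $\lambda$. This gives the formula for $W_{j+1}$.

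At the end of $I_{j1}$ we have $|s_2|\le U_j/2+O(E_j)$, so $s_2$ is also drained during $I_{j2}$. After that, $w_2$ and $s_2$ change by $O(E_j)=O(E_{j+1})$. The registers $y,u,z_i$ are at most $3U_j$ in absolute value at the end of $I_{j2}$, and they are drained to $O(h)$ in the last two phases. All of these drainings finish with a margin proportional to $U_j$. Therefore the constants in the resulting bounds do not depend on those assumed at $t_j$, and regularity is preserved.

(c) Now $s_1$ is drained to $O(H)$ during $I_{j1}$, and $\Delta_j=S_j+O(E_j)$. By \eqref{one}, $y$ is positive throughout $I_{j2}$, so $\mu_j=\lambda$. The velocity of $s_1+s_2$ is zero in phases 1, 3 and 4. In phase 2, the velocity of $s_1+\sqrt\lambda\,s_2$ is $\sqrt\lambda\,\zeta$, and $s_2$ is drained to $O(h)$. This gives the first inequality with $Q_j=\int_{I_{j2}}\zeta\,dA$.

At the start of $I_{j2}$, we have $z_i=M_{z_i}(I_{j1})+O(h)$. This register then has velocity $-1$. By \eqref{noise}, the time for which it is positive lies between $\frac12z_i^+-C_bh$ and $2z_i^++C_bh$. We sum over $i$ and use $Dh=H$.

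(d) Here $\Delta_j=\min(s_1(t_j),U_j/2)+O(E_j)\ge10W_j-O(E_j)$. So $y\le-8W_j$ at the start of $I_{j2}$. The register $w_2$ is drained in time $2W_j+O(E_j)$, before $y$ reaches zero, and hence $\mu_j=\beta$. Since $\zeta\ge0$, we have $s_1(t_{j+1})\ge10\sqrt\lambda\,W_j-O(E_j)$. This is at least $10W_{j+1}$, because $\sqrt\lambda=b\beta$.

(e) During $I_{j1}$, the register $w_1$ decreases by $U_j/2+O(E_j)$. Hence $u>0$ throughout $I_{j2}$. Since $g\ge-C_bH$ at the start of $I_{j2}$, and $g$ gains $U_j/2+O(E_j)$ there, (e) follows.
\end{proof}

\subsection{Accumulation of the fluctuations}

The bound \eqref{noise} treats each turn separately. We need a sharper bound for sums over turns, which is proved in Appendix~\ref{a:mart}.

\begin{lemma}\label{l:sum}
Without changing the form of the bound on $P(G^c)$, we may assume that the following holds on $G$. Let $\theta\le T$ be a jump time and let $K\le T$. If $U_j\ge n/8$ and all $I_{jk}$ have length at most $3U_j$ for $j<K$, then
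\[
\sum_{j<K}\frac{X_j}{\sqrt{U_j}}\le C\bigl(DK+\sqrt{KH}\bigr),\qquad
\sum_{j<K}\frac{Y_j}{\sqrt{U_j}}\le C\bigl(\sqrt D\,K+\sqrt{KH}\bigr).
\]
\end{lemma}

Call a regular turn a \emph{counting turn} if it satisfies the hypotheses of both (b) and (c) in Lemma~\ref{l:turn}. For an index $j$, write $j'=j+100$.

Under the hypothesis of (b), we have $\lambda/2\le U_{j+1}/U_j\le2\lambda$. Along such turns,
\begin{equation}\label{geom}
E_i\le(\sqrt2\,b^3)^{j-i}E_j,\qquad i\le j .
\end{equation}
Since $\lambda<\beta=b^{-4}$, errors $O(E_i)$ which are propagated with multiplier at most $\beta$ add up to $O(E_j)$.

\begin{lemma}\label{l:count}
Let $G$ hold, let $\theta$ be a start, and suppose that turns $0,\dots,K-1$ are counting turns. Put $\overline W=U_0/100$. Then
\begin{gather}
W_K=\lambda^K\overline W+O(E_K),\qquad U_K=K'\lambda^K\overline W+O(E_K),\label{ratio}\\
|S_K|\le\bigl(CDK'+C_b\sqrt{K'H}\bigr)\sqrt{U_K},\label{Supper}\\
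S_K\ge\Bigl(c\sum_{K/2\le j<K}\frac{X_j}{\sqrt{U_j}}-C_b\sqrt D\,K'-C_b\sqrt{K'H}\Bigr)\sqrt{U_K}.\label{Slower}
\end{gather}
\end{lemma}

\begin{proof}
The linear map $(U,W)\mapsto(\lambda(U+W),\lambda W)$ takes $(100\overline W,\overline W)$ to $(K'\lambda^K\overline W,\lambda^K\overline W)$ in $K$ steps. Its $k$-th power has norm at most $(k+1)\lambda^k$. So \eqref{start} and \eqref{geom} give \eqref{ratio}, which also holds at every $j\le K$.

Consequently, $\lambda^{(K-j)/2}\sqrt{U_j}\le C\sqrt{U_K}$ for $j\le K$, and the reverse inequality holds with constant $c$ for $j\ge K/2$. Iterating Lemma~\ref{l:turn}(c) from $S_0=O(H)$, we get
\[
\Bigl|S_K-\sum_{j<K}\lambda^{(K-j)/2}Q_j\Bigr|\le C_b\sqrt{U_K}\sum_{j<K}\frac{Y_j}{\sqrt{U_j}}+C_bH .
\]
Now apply Lemma~\ref{l:sum}, using $H\le C_b\sqrt{HU_K}$ and $C_b\sqrt D\le D$.
\end{proof}

It is essential that the constant multiplying $DK'$ in \eqref{Supper} does not depend on $b$.

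\subsection{Upper bound for the tail}

\begin{proposition}\label{p:upper}
We have $\underline\alpha\ge cD^{-2}\log B$ and $\overline\alpha\ge cB^{2/3}D^{-2}\log B$.
\end{proposition}

\begin{proof}
Let the chain begin at the origin. Suppose that $G$ holds, and that $g^{(+)}\ge n$ at some time before $T$.

\emph{Step 1: an emitting state with $q\ge n/2$ occurs.} Suppose not, and consider an interval on which $g>0$. Until the first emitting state in this interval, $g\le Ch$. At that state, $q<n/2$. From then on, the drift of $g+q^+$ is at most $-\frac12$ when $\chi=1$, and at most $1$ when $\chi=0$. By \eqref{active} and \eqref{noise}, $g\le n/2+Ch$ on the interval. Since $g^{(+)}\le g^++m$, this is a contradiction.

Take the start $\theta$ which Lemma~\ref{l:load} provides for this emitting state. By Lemma~\ref{l:turn}, there is a first index $j_*$ with $|W_{j_*}|>U_{j_*}/20$, and turns $0,\dots,j_*$ are regular. Let $K$ be the first turn which is not a counting turn. By \eqref{ratio},
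\begin{equation}\label{WK}
W_K=U_K/K'+O(E_K).
\end{equation}
Hence $K<j_*$, and $|S_K|+C_b'E_K>W_K/2$. Put $J=j_*-K$.

\emph{Step 2: the size after $K$ turns.} Combining the last inequality with \eqref{Supper} and \eqref{WK}, we obtain
\begin{equation}\label{UK}
U_K\le CD^2K'^4+C_bK'^3H .
\end{equation}

\emph{Step 3: the remaining turns.} By Lemma~\ref{l:turn}(b) and \eqref{geom}, $W_j\ge-C_bE_j$ for all $j\le j_*$, and
\[
U_{j_*}/20<W_{j_*}\le\beta^JU_K/K'+C_bE_{j_*}.
\]
The lower bound on $W_j$ gives $U_{j+1}\ge\lambda U_j(1-C_b\sqrt{H/U_j})$. The sum of $\sqrt{H/U_j}$ over $j\le j_*$ is at most $C\sqrt\delta$. Therefore
\[
\tfrac12\lambda^JU_K\le U_{j_*}\le40\,\beta^JU_K/K' .
\]
In particular, $K'\le80B^J$. Inserting \eqref{UK} into the right inequality, we find
\[
n/8\le U_{j_*}\le CD^2K'^3B^{-2J}+C_bH .
\]
The last term is at most $n/16$ for small $\delta$. Thus, for a constant $C_0\ge80$,
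\begin{equation}\label{key}
K'\le C_0B^J,\qquad n\le C_0D^2K'^3B^{-2J}.
\end{equation}

\emph{Step 4: the number of turns.} For every $n$, \eqref{key} gives $K'\ge n/(C_0^3D^2)$. Now let $n=\lceil2C_0^4D^2B^k\rceil$ for an integer $k$. Since \eqref{key} gives $n\le C_0^4D^2B^J$, we must have $J\ge k+1$. Then $K'^3\ge B^{3k+2}$, that is,
\[
K'\ge B^{k+2/3}\ge cB^{2/3}n/D^2 .
\]
In either case, denote the lower bound by $K_n$, and choose $T=B^{K_n}$. We have
\[
B^{2K_n-200}\le B^{2K}\le(2\lambda)^{-K}U_K\le U_0\le CT,
\]
which is impossible for large $n$. Hence, for this $T$, the event $G$ excludes $g^{(+)}\ge n$ up to time $T$.

Finally, $\log T\le C_bn/D^2$, while $h=\delta n/D$. For large $D$, we thus have $h\ge4\log T$. By \eqref{cycle},
\[
P(L_1\ge n)\le C_*T^3e^{-h}+C_*/T\le C_*B^{-K_n}.
\]
The two choices of $K_n$ give the two assertions.
\end{proof}

\subsection{Lower bound for the tail}

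\begin{proposition}\label{p:lower}
We have $\underline\alpha\le CD^{-2}\log B$.
\end{proposition}

\begin{proof}
Let $k$ be large and let $K=B^k-100$, so that $K'=B^k$. With small constants $c_1,c_2\le1$ to be fixed below, put
\[
n=\lfloor c_1c_2D^2K'\rfloor,\qquad T_0=c_1D^2K'^3\lambda^{-K},\qquad T=100T_0 .
\]
Let the chain begin at the state $\boldsymbol x_0$ with $f^{(+)}=1$ and all other coordinates zero.

\emph{Step 1: a long loading period.} Let $\theta$ be the first time at which the timer is set. Let $\Omega$ be the event that the mode is loading on $[0,T_0]$, that $\theta\le2T_0$, and that $f\ge T_0/2$ on $[T_0,\theta]$. This event is determined at time $\theta$.

The event $\Omega$ occurs on $G$ if $Z_f$ and all $Z_{\ell_i}$ stay nonnegative up to $T_0$, and $Z_{\ell_1}$ falls below $-C_1h$ by time $2T_0$. These walks are independent, and $h\le\sqrt{T_0}$. By the reflection principle,
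\[
P(\Omega)\ge cT_0^{-(N+1)/2}-P(G^c).
\]
On $\Omega\cap G$, the proof of Lemma~\ref{l:load} shows that $\theta$ is a start, with $T_0/2\le U_0\le3T_0$. By \eqref{set}, the running mode then lasts for active time at least $40T_0$. This covers all turns used below.

\emph{Step 2: enough fluctuation in every turn.} Modify $I_{j1}$ by stopping it no earlier than $t_j+U_j/2$ and no later than $t_j+3U_j$. Suppose that $U_j\ge1$, and condition on the past at $t_j$. The martingale $M_{z_i}$ has jumps $\pm1$ at a total rate between $2$ and $C$. So its increment over the modified interval has mean zero, second moment at least $U_j$, and fourth moment at most $CU_j^2$. Its positive part therefore has mean at least $c\sqrt{U_j}$.

The sum of these $D$ positive parts has second moment at most $CD^2U_j$. By the Paley--Zygmund inequality, the event
\[
F_j=\{U_j<1\}\cup\{|I_{j1}|\notin[U_j/2,3U_j]\}\cup\{X_j\ge c_3D\sqrt{U_j}\}
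\]
has conditional probability at least $c$. Here $F_j$ is taken to occur if $t_j=\infty$. It is determined by time $t_{j+1}$.

We have $\log T\le CK'\log B$ and $h\ge c\delta DK'$. So, for large $D$, the probability of $G^c$ is negligible, and
\begin{equation}\label{prob}
P\Bigl(\Omega\cap G\cap\bigcap_{j<K}F_j\Bigr)\ge\exp(-CK'\log B).
\end{equation}
From now on, we work on this event.

\emph{Step 3: the first $K$ turns are counting turns.} Note that $\lambda^K\overline W$ lies between $c_1D^2K'^3/200$ and $3c_1D^2K'^3/100$, and that $H\le\delta D^2K'$. Let $j<K$, and suppose that the earlier turns are counting turns. By \eqref{ratio} and \eqref{Supper}, we have $U_j\ge n/8$, $W_j\le U_j/20$ and
\[
\frac{W_j}{\sqrt{U_j}}\ge c\sqrt{c_1}\,b^3DK',\qquad
\frac{|S_j|+C_b'E_j}{\sqrt{U_j}}\le CDK' .
\]
For large $b$, turn $j$ is therefore a counting turn too.

By Lemma~\ref{l:turn}(a) and the events $F_j$, we have $X_j\ge c_3D\sqrt{U_j}$ for $j<K$. Hence \eqref{Slower} and \eqref{ratio} give
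\[
S_K\ge cDK'\sqrt{U_K},\qquad W_K\le C\sqrt{c_1}\,DK'\sqrt{U_K},
\]
with $c$ and $C$ independent of $c_1$. We fix $c_1$ so small that $S_K\ge11W_K$. This choice does not depend on $b$. Since $E_K/W_K=O(\sqrt{\delta/K'})$, it follows that $s_1(t_K)\ge10W_K$.

\emph{Step 4: the next $k$ turns.} We claim that, for $0\le i\le k$, the ratios
\[
\frac{W_{K+i}}{\beta^i\lambda^K\overline W}\qquad\text{and}\qquad
\frac{U_{K+i}}{\lambda^iK'\lambda^K\overline W}
\]
lie in $[0.9,1.1]$. Suppose that this is true up to some $i<k$. Then
\[
\frac{W_{K+i}}{U_{K+i}}\le2B^{i-k},\qquad
\frac{E_{K+i}}{W_{K+i}}\le C\sqrt\delta\,B^{(i-k)/2}.
\]
So Lemma~\ref{l:turn}(d) applies, and it reproduces its hypothesis on $s_1$. The relative errors in Lemma~\ref{l:turn}(b) have a sum of at most $C/B+C_b\sqrt\delta$. This proves the claim by induction. We fix $c_2$ so small that $0.9\lambda^kK'\lambda^K\overline W\ge8n$, which also makes all of these turns regular.

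At $i=k$, we have $W_{K+k}\ge U_{K+k}/2$ and $U_{K+k}\ge8n$. By Lemma~\ref{l:turn}(e), $g$ reaches $2n$. By \eqref{noise}, it then stays above $n$ for at least one unit of time. Stationarity and \eqref{prob} yield
\[
P(L_1\ge n)\ge\frac{\pi(\boldsymbol x_0)}T\int_0^TP_{\boldsymbol x_0}(g(t)\ge n)\,dt
\ge\exp(-CK'\log B)
\]
for large $k$. Since $K'\le Cn/D^2$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (i) and (ii) hold by construction. Lemma~\ref{l:rec} gives (iii) and the moment condition. Propositions~\ref{p:upper} and~\ref{p:lower} give $\underline\alpha>0$ and $\overline\alpha\ge cB^{2/3}\underline\alpha$, where $c$ depends only on $a$. We choose $b$ so large that $cB^{2/3}>\kappa$. Finally, (ii) implies that $\pi(\boldsymbol x+\mathbf e_1)/\pi(\boldsymbol x)$ is bounded away from zero, so $\overline\alpha<\infty$.
\end{proof}

\section{Concluding remarks}\label{s:end}

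Theorem~\ref{main} shows that the two dimensional result of \cite{KM} has no counterpart in all dimensions under irreducibility, light tailed jumps and positive recurrence. Adding ellipticity, a fixed number of stationary moments, and an exponential bound for the marginal in question does not repair it.

Our walk is not geometrically ergodic, since its loading periods have polynomial tails. This is why the sample path theory does not decide the matter. Under geometric ergodicity, the law at time $Tn$ approximates $\pi$ within $e^{-cTn}$, and only paths of linear duration contribute. Here the contributing paths have exponential duration. A power law in some coordinates thus determines an exponential tail in another.

Three questions remain open here. Our dimension is large, and we do not know the smallest one in which the decay rate can fail to exist. The construction uses exact relations between $\lambda$, $\sqrt\lambda$ and $\beta$, so it says nothing about typical transition probabilities. It also does not settle the existence of decay rates for the point probabilities $\pi(\lfloor n\boldsymbol x\rfloor)$ of an elliptic walk, because the timer is very large when $L_1$ reaches its level.

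\appendix

\section{Proofs of Lemmas~\ref{l:good} and~\ref{l:sum}}\label{a:mart}

Let $M$ be a compensated jump process with jumps of size at most one and total rate at most $r$. For $|\vartheta|\le1$,
\begin{equation}\label{expm}
\exp\{\vartheta M(t)-r\vartheta^2t\}\quad\text{is a supermartingale.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:good}]
The number of jumps is dominated by a Poisson variable, which gives the bound $C_*T$. The register $\xi$ jumps at rate at most $Cr_\xi$. Apply \eqref{expm} and the maximal inequality on intervals with integer left end point and dyadic length. Since $h\ge r_\xi$, we obtain
\[
|M(t)-M(t')|\le C\bigl(\sqrt{r_\xi h(t-t')}+h\bigr)\qquad\text{for all }t'\le t\le T,
\]
outside an event of probability $C_*T^2e^{-h}$.

The variable $m$ increases by one at rate at most $\rho$. When it is positive, it decreases by one at rate at least $R$. Hence
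\[
\exp\Bigl\{m(t)+\frac R2\int_0^t(1-\chi)\,dt'-2\rho t\Bigr\}
\]
is a supermartingale. Apply the maximal inequality from each of the first $C_*T$ jump times $t''$ at which $m$ changes from $0$ to $1$. Outside an event of probability $C_*Te^{-h}$, we get
\[
m(t)+20\rho\int_{t''}^t(1-\chi)\,dt'\le1+h+2\rho(t-t''),\qquad t\ge t'' .
\]
Given an interval, take for $t''$ the beginning of the first period with $m>0$ which meets it. This proves \eqref{active}. Together with the previous bound, it gives \eqref{noise}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sum}]
Fix $K$ and one of the first $C_*T$ jump times. Truncate each $I_{jk}$ at length $3U_j$, and discard the turns with $U_j<n/8$. The martingales $M_{z_i}$ have no common jumps. Apply \eqref{expm} to the $2^D$ sums $\sum_i\pm M_{z_i}$. For $0<\vartheta\le\sqrt{U_j}$, this gives
\[
E\bigl[\exp(\vartheta X_j/\sqrt{U_j})\,\big|\,\text{the past at }t_j\bigr]\le2^De^{CD\vartheta^2}.
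\]
Choose $\vartheta^2=1+h/(DK)$, which is at most $n/8$. By successive conditioning and Markov's inequality, the sum of $X_j/\sqrt{U_j}$ over $j<K$ exceeds $CDK\vartheta$ with probability at most $e^{-h}$. This is the first bound.

For $Y_j$, each of the four intervals contributes a factor at most $4e^{CD\vartheta^2}$. The choice $\vartheta^2=(K+h)/(DK)$ gives the bound $C\sqrt{DK(K+h)}$ with the same probability. A union bound over $K$ and the jump times completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{l:rec}}\label{a:rec}

Let the initial state have $\ell^1$ norm $n$, where $n$ is large. Let $\eta$ be the minimum of $n^3$ and the first time at which the norm is at most $n/2$. We first show that
\begin{equation}\label{foster}
P(\eta=n^3)\le C_*n^{-N/4}.
\end{equation}
Outside an event of exponentially small probability, $m$ vanishes by time $n$, and the norm is then at most $C_*n$. Restart the clock at that time, and work on $G$ with $h=\sqrt n$ and $T=n^3$. At a time $t_1=C_*n$, the initial terms in Lemma~\ref{l:data} have disappeared, and the norm is at most $C_*n$.

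While $f>0$, all $v_{\ell_i}$ are nonpositive, so the increments of $\ell_i$ are at most those of $Z_{\ell_i}$. The probability that none of these $N$ independent walks falls by $C_*n$ within time $n^{5/2}$ is at most $C_*n^{-N/4}$. Outside this event, either $f$ becomes nonpositive or the timer is set by time $t_1+n^{5/2}$. In view of \eqref{set}, in both cases there is a time $t_2\in[t_1,C_*n^{5/2}]$ with $f(t_2)\le0$.

Let $t_3$ be the first time from $t_2$ on at which the timer is not set. On $[t_2,t_3)$, we have $v_f\le-1/100$. By the crossing rule, $f\le Ch$ there, and the mode is clearing apart from time $Ch$. Each negative $\ell_i$ then has velocity $4N$. Since $C_1$ is large, $t_3\le C_*n^{5/2}$.

If $f(t_3)\ge0$, put $t_4=t_3$. Otherwise, let $t_4$ be the next zero of $f$. The mode is clearing on $[t_3,t_4)$, so $\Lambda\le Ch$ there, and no $\ell_i$ increases by more than $Ch$. Consider an initial segment of this interval, of active length $A$. By \eqref{semi} for $\ell_i$, the time spent with $\ell_i<0$ is at most $A/(3N)+Ch$. The time spent with $\Lambda>0$ is therefore at most $A/3+Ch$, and $f$ gains at least $A/4-Ch$. Hence $t_4\le C_*n^{5/2}$.

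At time $t_4$, we have $|f|+\Lambda\le Ch$. By Lemma~\ref{l:data} and \eqref{active}, the norm is then at most $C_*\sqrt n$. This proves \eqref{foster}.

Let $V(\boldsymbol x)=\|\boldsymbol x\|^{3(a+1)}$. The number of jumps by time $n^3$ is dominated by a Poisson variable with mean $C_*n^3$. So the expectation of $V$ at time $\eta$ is at most
\[
(n/2)^{3(a+1)}+C_*n^{9(a+1)-N/4}+1\le\tfrac12V(\boldsymbol x)
\]
for large $n$, because $N/4>6(a+1)$. Moreover, $\eta^{a+1}\le V(\boldsymbol x)$.

Repeat this step until the chain is found in the finite set on which the estimate is not available. The duration of the $k$-th repetition has $(a+1)$-th moment at most $2^{1-k}V(\boldsymbol x)$. By Minkowski's inequality, the hitting time of this finite set has a finite $(a+1)$-th moment from every state. By irreducibility, the same is true of $\tau$, and the chain is positive recurrent.

In the stationary chain, the time since the last visit to the origin therefore has a finite $a$-th moment. The norm is at most the number of jumps since that visit, and the jump rates are bounded. Hence $E\|\boldsymbol L\|^a<\infty$. \qed

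\end{document}
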